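\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Cont}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ave}{Ave}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Nowhere differentiable integrals]{Nowhere differentiable Riemann integrals of continuous functions in quasi-Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albiac and Ansorena proved that every non-locally convex quasi-Banach space $X$ admits a continuous Riemann-integrable function whose indefinite integral is not differentiable at one point. We show that in every such space the fundamental theorem of calculus can fail at \emph{all} points, and we determine the possible sets of failure: they are exactly the $G_{\delta\sigma}$ sets. The integral can always be taken to be Lipschitz. This also strengthens the recent theorem of Albiac, Ansorena and Wald that $X$ contains a nowhere differentiable Lipschitz curve.
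\end{abstract}

\maketitle

\section{Introduction and background}

Let $X$ be a quasi-Banach space and $I=[0,1]$. For a Riemann-integrable function $f\colon I\to X$ put
\[
F(t)=\int_0^t f(u)\,du,\qquad \Ave[f](s,t)=\frac{F(t)-F(s)}{t-s}\quad(s\ne t).
\]
Following \cite{AA}, we denote by $\Cont_R(I,X)$ the space of continuous Riemann-integrable functions, and by $\Cont_b(I,X)$ the subspace of those for which $\Ave[f]$ is bounded, that is, $F$ is Lipschitz. Our subject is the exceptional set
\[
E(f)=\{t\in I: \Ave[f](s,t)\text{ does not tend to }f(t)\text{ as }s\to t\}.
\]

If $X$ is locally convex, the fundamental theorem of calculus says that $E(f)$ is empty for every continuous $f$. Popov \cite{Popov} showed that $F$ is continuous in any quasi-Banach space, and found $f\in\Cont_R(I,\ell_p)$, $0<p<1$, with $E(f)\neq\emptyset$. Albiac and Ansorena extended his example to all non-locally convex spaces.

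\begin{thm}[{\cite[Theorem 1.4 and Remark 3.1]{AA}}]\label{thm:AA}
If $X$ is not locally convex, there is $f\in\Cont_b(I,X)$ such that $F$ has no left derivative at $1$.
\end{thm}

Their function has finite-dimensional range on $[0,s]$ for each $s<1$, so $E(f)=\{1\}$. This leaves room for a fundamental theorem of calculus valid almost everywhere, or at least somewhere. For general Lipschitz curves the corresponding question was settled recently by Albiac, Ansorena and Wald.

\begin{thm}[{\cite[Theorem B]{AAW}}]\label{thm:AAW}
If $X$ is not locally convex, there is a nowhere differentiable Lipschitz curve in $X$.
\end{thm}

Theorem~\ref{thm:AAW} does not assert that the curve is an integral. Our main result contains both theorems and describes all exceptional sets.

\begin{thm}\label{thm:main}
Let $X$ be a non-locally convex quasi-Banach space and $E\subset I$. The following are equivalent.
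\begin{enumerate}
\item[(i)] $E$ is a $G_{\delta\sigma}$ set.
\item[(ii)] $E=E(f)$ for some $f\in\Cont_R(I,X)$.
\item[(iii)] There is $f\in\Cont_b(I,X)$ such that $F'=f$ on $I\setminus E$, while $F$ has neither a left nor a right derivative at any point of $E$.
\end{enumerate}
In particular, there is a continuous Riemann-integrable function $f\colon I\to X$ whose indefinite integral is Lipschitz and nowhere differentiable.
\end{thm}

The case $E=I$ and the classical theorem give the following.

\begin{cor}
A quasi-Banach space $X$ is locally convex if and only if the indefinite integral of every $f\in\Cont_b(I,X)$ has a one-sided derivative at some point.
\end{cor}

There are two relatives of Theorem~\ref{thm:main} in the locally convex theory. By a theorem of Zahorski (see \cite{FP}), the non-differentiability sets of real Lipschitz functions are the $G_{\delta\sigma}$ sets of measure zero. Dilworth and Girardi \cite{DG} constructed nowhere differentiable Pettis integrals, necessarily of discontinuous functions, in every infinite-dimensional Banach space.

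The difficulty in Theorem~\ref{thm:main} is integrability. It is easy to find a small function with large averages near every point. But averages are limits of Riemann sums, and we must keep all Riemann sums small, for every partition and every choice of tags. Theorem~\ref{thm:step} says that this can be done. We prove it by contradiction, with tools developed in Sections~\ref{sec:scales} and~\ref{sec:trees}. The proofs are completed in Section~\ref{sec:proofs}. For general facts on quasi-Banach spaces see \cite{KPR}.

\section{A technique for separating scales}\label{sec:scales}

From now on $X$ is a non-locally convex quasi-Banach space, regarded as a real space. Using the Aoki--Rolewicz theorem, we fix $0<p<1$ and an equivalent quasi-norm for which $\|\cdot\|^p$ is subadditive. For $B\subset X$ we write $\|B\|=\sup_{b\in B}\|b\|$. Sums of sets are Minkowski sums.

The \emph{cells of order $N$} are the intervals $[(i-1)/N,i/N)$, $1\le i\le N$, the last one being closed. The steps of a step function follow the same convention. For $g\colon I\to X$ put
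\begin{equation}\label{eq:rho}
\rho(g)=\sup\Big\|\sum_J\theta_J|J|\,g(\xi_J)\Big\|.
\end{equation}
The supremum is over all finite families of nonoverlapping compact intervals $J\subset I$, all tags $\xi_J\in J$, and all $\theta_J\in[-1,1]$. Thus $\rho(g)$ dominates $\sup_t\|g(t)\|$, and also $\|\int_s^tg\|$ when $g$ is integrable.

\begin{thm}\label{thm:step}
There is $\gamma>0$ such that for every $\delta>0$ there are a step function $g\colon I\to X$ and $N\in\N$ with the following properties: $\rho(g)\le\delta$, $\sup\|\Ave[g]\|\le1$, and the average of $g$ over each cell of order $N$ has quasi-norm at least $\gamma$.
\end{thm}

\emph{Throughout Sections~\ref{sec:scales} and~\ref{sec:trees} we assume that Theorem~\ref{thm:step} is false for $X$.} By homogeneity, this means the following.
\begin{enumerate}
\item[(H)] For every $\gamma>0$ there is $\delta(\gamma)>0$ such that, whenever $H>0$ and a step function $g$ satisfy $\sup\|\Ave[g]\|\le H$ and $\rho(g)\le\delta(\gamma)H$, there is for every $N$ a cell of order $N$ over which the average of $g$ has quasi-norm less than $\gamma H$.
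\end{enumerate}
All constants may depend on $X$.

A \emph{generator} is a finite symmetric set $S\subset X$ with $\|\co S\|=1$. Since $X$ is not locally convex, there are generators with $\|S\|$ arbitrarily small. If $D=\co S$, then $D^\circ$ denotes the set of linear functionals on the span of $D$ that are bounded by $1$ on $D$.

Our random sets and vectors take finitely many values, and $I$ is regarded as a probability space. For a random nonempty finite symmetric set $B$ put $\EE\co B=\sum_{B'}\PP(B=B')\co B'$. If $B$ lies in the span of $D$, the finite-dimensional separation theorem gives
\begin{equation}\label{eq:HB}
\sup_{x^*\in D^\circ}\EE\max_{b\in B}|x^*(b)|\le\beta
\quad\Longrightarrow\quad \EE\co B\subset\beta D.
\end{equation}
For $B=\{\pm v\}$ the conclusion implies that $\EE(\theta v)\in\beta D$ for every measurable $\theta$ with $|\theta|\le1$.

A \emph{pattern} of order $N$ is a map $B$ from $I$ to the nonempty finite symmetric subsets of $X$ that is constant on the cells of order $N$. Define $\rho(B)$ by \eqref{eq:rho}, with arbitrary elements of $B(\xi_J)$ in place of $g(\xi_J)$. We record two facts about these sums.
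\begin{enumerate}
\item[(L)] The terms with $|J|>\tau$ add up to a vector $x$ with $\|x\|^p\le\tau^{-1}\sup_t\|B(t)\|^p$, since there are at most $1/\tau$ of them. The same holds for functions.
\item[(S)] Any collection of terms with $|J|\le1/N$ adds up to a vector in $3\,\EE\co B$, since the intervals tagged in a given cell have total length at most $3/N$.
\end{enumerate}

\begin{lem}\label{lem:pattern}
There are $\kappa,c>0$ such that:
\begin{enumerate}
\item[(i)] $\rho(B)\ge\kappa\min_t\|\co B(t)\|$ for every pattern $B$.
\item[(ii)] If $B_1,\dots,B_L$ are finite symmetric sets with $\|\co B_i\|\ge1$ and $L\|B_i\|^p\le\kappa^p/2$, then $\|\sum_i\co B_i\|\ge cL$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By homogeneity, and by shrinking the sets, we may assume that $\|\co B(t)\|=1$ for all $t$. On the first half of each cell let $g$ be a step function with values in the corresponding set and with average of quasi-norm $1$. On the second half use the negative of that function. This cancellation is taken from \cite{AA}. Whole cells contribute nothing to an integral of $g$, so $\|\Ave[g]\|^p\le2$. Applying (H) to the half-cells gives $\rho(B)\ge\rho(g)>2^{1/p}\delta(2^{-1/p})=:\kappa$.

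(ii) Let $B$ equal $B_i$ on the $i$th cell of order $L$. By (i), (L) and (S),
$\kappa^p\le\kappa^p/2+\|\frac3L\sum_i\co B_i\|^p$.
\end{proof}

Put $d_l=\lceil4^{l/p}\rceil$. A sequence $(S_l)_{l\ge1}$ of generators is \emph{rapid} if there are numbers $1=\tau_0>\tau_1>\cdots>0$ with
\begin{equation}\label{eq:rapid}
d_l\|S_l\|^p\le2^{-l}\tau_{l-1},\qquad \big(4l\,|S_l|^{d_l}\tau_l\big)^p\le2^{-l}.
\end{equation}
Any family of generators with $\inf\|S\|=0$ contains a rapid sequence: choose $S_1,\tau_1,S_2,\tau_2,\dots$ in this order. Given a rapid sequence and a finite nonempty set $A\subset\N$, we write
\[
D_l=\co S_l,\qquad H(A)=\Big\|\sum_{l\in A}D_l\Big\|,\qquad
\Lambda(A)=\Big\|\co\bigcup_{l\in A}D_l\Big\|.
\]
A statement holds for \emph{far} $A$ of size $L$ if it holds whenever $|A|=L$ and $\min A$ is large enough. Always $1\le H(A)\le|A|^{1/p}$, and Lemma~\ref{lem:pattern} gives
\begin{equation}\label{eq:H}
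H(A)\ge cL\quad\text{for far $A$ of size $L$.}
\end{equation}
If $z_l\in D_l$, $|a_l|\le1$, $\sum a_l^2\le4$ and $u>0$, then separating the coefficients with $|a_l|>u$ yields
\begin{equation}\label{eq:split}
\Big\|\sum_{l\in A}a_lz_l\Big\|^p\le4u^{-2}+u^pH(A)^p.
\end{equation}
In particular, the right side is an upper bound for $\Lambda(A)^p$.

\begin{lem}\label{lem:scales}
For every $\gamma>0$ there are $\beta(\gamma)>0$ and $L(\gamma)\in\N$ with the following property. Fix a rapid sequence, $L\ge L(\gamma)$ and $N\in\N$. For far $A$ of size $L$, if the functions $v_l\colon I\to D_l$, $l\in A$, are constant on the cells of order $N$ and
\[
V:=\sup_{\theta,\ell}\Big\|\int_0^1\theta(t)\sum_{l\in A,\ l\le\ell(t)}v_l(t)\,dt\Big\|\le\beta(\gamma)H(A),
\]
then $\min_t\|\sum_{l\in A}v_l(t)\|<\gamma H(A)$. Here $\theta\colon I\to[-1,1]$ and $\ell\colon I\to\N\cup\{0\}$ range over measurable functions.
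\end{lem}

\begin{proof}
Assume $\min A\ge N$. Each $v\in D_l$ is the mean of an $S_l$-valued random vector. As in Maurey's empirical method, we average $d_l$ independent copies of this vector. Doing so on each cell gives a step function $g_l\colon I\to D_l$ that has at most $N|S_l|^{d_l}$ steps, has the same cell averages as $v_l$, and satisfies
\[
\sup_t\|g_l(t)\|^p\le d_l\|S_l\|^p,\qquad
\int_0^1|x^*(g_l-v_l)|\le d_l^{-1/2}\quad(x^*\in D_l^\circ).
\]
Put $g=\sum_{l\in A}g_l$. Its averages lie in $\sum_{l\in A} D_l$, so they are bounded by $H(A)$.

Consider a sum as in \eqref{eq:rho}, and split the contribution of $g_l$ into three parts.

The intervals with $|J|>\tau_{l-1}$ give a vector of quasi-norm at most $2^{-l/p}$, by (L) and \eqref{eq:rapid}.

The intervals with $\tau_l<|J|\le\tau_{l-1}$ give a vector in $\lambda_lD_l$, where $\lambda_l$ is their total length. Note that $\sum_l\lambda_l\le1$.

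For the remaining intervals put $\theta_l=\sum_{|J|\le\tau_l}\theta_J\chi_J$. At most $2l|S_l|^{d_l}$ of them contain a jump of $g_l$. Hence their contribution differs from $\int\theta_lg_l$ by an element of $4l|S_l|^{d_l}\tau_lD_l$. By \eqref{eq:HB}, this integral differs from $\int\theta_lv_l$ by an element of $d_l^{-1/2}D_l$. Both errors have quasi-norm at most $2^{-l/p}$. Since $(\tau_l)$ decreases, $\|\sum_{l\in A}\int\theta_lv_l\|\le V$.

Adding up and using \eqref{eq:split} with $u=\beta=\beta(\gamma)$, we obtain
\[
\rho(g)^p\le3+\Lambda(A)^p+V^p\le3+4\beta^{-2}+2\beta^pH(A)^p.
\]
Define $\beta$ by $3\beta^p=\delta(\gamma)^p$, and take $L(\gamma)$ with $3+4\beta^{-2}\le(\beta cL(\gamma))^p$. By \eqref{eq:H}, $\rho(g)\le\delta(\gamma)H(A)$, and (H) applies.
\end{proof}

For a rapid sequence, let $H_L$ and $\Lambda_L$ be the upper limits of $H(A)$ and $\Lambda(A)$ as $\min A\to\infty$ with $|A|=L$. The next proof adapts the halving argument that relates type to convexity; cf.\ \cite{Kalton}.

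\begin{lem}\label{lem:halving}
For every rapid sequence, $2^{-j}\Lambda_{2^j}\to0$.
\end{lem}

\begin{proof}
Define $\gamma$ by $1-\gamma^p=(2/3)^p$. Let $L$ be large, let $A$ be far of size $2L$, and choose $z_l\in D_l$ with $\|\sum_{l\in A} z_l\|=H(A)$. Put $v_l=\eps_lz_l$, where the $\eps_l$ are independent symmetric signs, constant on the cells of order $2^{2L}$.

Each integral in the definition of $V$ equals $\sum a_lz_l$, where $a_l=\int\theta\chi_{\{\ell\ge l\}}\eps_l$. By Doob's maximal inequality,
\[
\sum_l a_l^2\le\EE\max_i\Big|\sum_{l\le i}a_l\eps_l\Big|\le2\Big(\sum_l a_l^2\Big)^{1/2}.
\]
Thus $\sum a_l^2\le4$. By \eqref{eq:H} and \eqref{eq:split}, $V\le\beta(\gamma)H(A)$ when $L$ is large. Lemma~\ref{lem:scales} now provides signs with $\|\sum\eps_lz_l\|<\gamma H(A)$. We may assume that at most $L$ of them are positive. Since
\[
\sum_l z_l=2\sum_{\eps_l=1}z_l-\sum_l\eps_lz_l,
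\]
we get $H(A)\le3H(A')$ for some $A'\subset A$ of size $L$. Hence $H_{2L}\le3H_L$ for large $L$, and so $H_{2^i}=O(3^i)$.

If the coefficients of a convex combination are arranged in decreasing order, those with rank in $[2^i,2^{i+1})$ are at most $2^{-i}$. Therefore
\[
\Lambda_{2^j}^p\le\sum_{i=0}^j\big(2^{-i}H_{2^i}\big)^p=O\big((3/2)^{jp}\big).\qedhere
\]
\end{proof}

The rest of the proof of Theorem~\ref{thm:step} uses (H) only through the next two lemmas.

\begin{lem}\label{lem:random}
For every $0<\gamma<1$ there is $\eta(\gamma)>0$ with the following property. Let $S$ be a generator and $B$ a random nonempty finite symmetric subset of $\co S$. If $\|B\|\le\eta(\gamma)$ always, and $\|\EE\co B\|\le\eta(\gamma)$, then
\[
\PP(\|\co B\|\ge\gamma)<\gamma.
\]
\end{lem}

\begin{proof}
Suppose that no $\eta$ works. Condition each counterexample on the event $\|\co B\|\ge\gamma$, and replace the resulting probabilities by rational ones at most twice as large. The new set $\EE\co B$ lies in $2/\gamma$ times the old one. We obtain patterns $B$ with $\|\co B(t)\|\ge\gamma$ for all $t$, for which $\sup_t\|B(t)\|$ and $\|\EE\co B\|$ are arbitrarily small. After multiplication by a number in $[1,1/\gamma]$, the set $\bigcup_tB(t)$ is a generator.

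Choose such patterns $B_l$, of orders $N_l$, so that the sets $S_l=\bigcup_tB_l(t)$ form a rapid sequence with $\tau_l\le1/N_l$, and so that $\|3\,\EE\co B_l\|^p\le2^{-l}$. Put $B=\sum_{l\in A}B_l$. Split the intervals into three classes as in the proof of Lemma~\ref{lem:scales}, and use (S) for the short ones. This gives
\[
\rho(B)^p\le2+\Lambda(A)^p.
\]
On the other hand, the two parts of Lemma~\ref{lem:pattern} give $\rho(B)\ge\kappa c\gamma L$ for far $A$ of size $L$. This contradicts Lemma~\ref{lem:halving}.
\end{proof}

\begin{lem}\label{lem:nets}
There is $c_0>0$ such that for every $\eta>0$ there is $k\in\N$ with the following property. For all $m\in\N$ and $\epsilon>0$ there is a generator $S$ with $\|S\|\le\epsilon$ such that $D=\co S$ satisfies:
\begin{enumerate}
\item[(i)] $D$ is a union of $k$ sets of diameter at most $\eta$.
\item[(ii)] Every convex combination of $m$ vectors of $D$ of quasi-norm at most $c_0$ has quasi-norm at most $1/2$.
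\end{enumerate}
\end{lem}

\begin{proof}
Fix an integer $d\ge\beta(1/8)^{-2}$ and define $c_0$ by $4^{-p}+dc_0^p=3^{-p}$. Given $\eta$, put $\gamma=2^{-1-1/p}\eta$ and $L=\max\{L(\gamma),L(1/8)\}$. Choose $r\in\N$ and then $\alpha>0$ so that
\begin{equation}\label{eq:alpha}
\frac{2L}{2^p-1}\,(r\alpha^p+r^{-p})\le\beta(\gamma)^p,
\end{equation}
and fix an integer $n\ge\beta(\alpha)^{-2}$.

For any rapid sequence, $S_A=H(A)^{-1}\sum_{l\in A}S_l$ is a generator, and $\|S_A\|\to0$ as $\min A\to\infty$. We write each $y\in\co S_A$ as $H(A)^{-1}\sum_{l\in A}y^l$ with $y^l\in D_l$. We use this construction twice.

\emph{Step 1.} Start from any rapid sequence, let $A$ be far of size $L(\alpha)$, and let $y_1,\dots,y_n\in\co S_A$. Put $v_l=\frac1n\sum_j\eps_jy_j^l$, with independent symmetric signs that are constant on the cells of order $2^n$. By \eqref{eq:HB}, $V\le n^{-1/2}H(A)$, so Lemma~\ref{lem:scales} applies. Thus there are generators $S$ with $\|S\|$ arbitrarily small such that
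\begin{equation}\label{eq:type}
\min_{\eps_j=\pm1}\Big\|\frac1n\sum_{j=1}^n\eps_jy_j\Big\|<\alpha
\qquad\text{for all }y_1,\dots,y_n\in\co S.
\end{equation}
Now take a rapid sequence of generators satisfying \eqref{eq:type}. We show that $S=S_A$ works for far $A$ of size $L$.

\emph{Step 2.} To prove (i) we use Ramsey's theorem and a telescoping device of Brunel and Sucheston \cite{BS}. Choose $k$ so that every coloring of the $2n$-subsets of $\{1,\dots,k\}$ with $2^{nL}$ colors has a homogeneous set of size $n(r+1)$. This $k$ depends only on $\eta$.

Let $y_1,\dots,y_k\in D$. By \eqref{eq:type}, we can color each set $i_1<\dots<i_{2n}$ by a matrix of signs $(\eps_j^l)$ such that
\[
\Big\|\frac1{2n}\sum_{j=1}^n\eps_j^l\,(y^l_{i_{2j}}-y^l_{i_{2j-1}})\Big\|<\alpha\qquad(l\in A).
\]
List the vectors indexed by a homogeneous set as $y_{j,s}$, $1\le j\le n$, $0\le s\le r$, in lexicographic order. Let $(\eps_j^l)$ be the common color, and put $e_j^l=(y^l_{j,1}-y^l_{j,0})/2\in D_l$.

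Given $G\subset\{1,\dots,n\}$ and $1\le s\le r$, apply the last inequality to the pairs $y_{j,0},y_{j,1}$ for $j\in G$ and $y_{j,s-1},y_{j,s}$ for $j\notin G$. Average the resulting $r$ vectors. The terms with $j\notin G$ telescope to an element of $r^{-1}D_l$, so
\[
\Big\|\frac1n\sum_{j\in G}\eps_j^le_j^l\Big\|^p\le r\alpha^p+r^{-p}.
\]
If $|\theta_j|\le1$, the binary expansions of the positive and negative parts of $\theta_j\eps_j^l$, together with \eqref{eq:alpha}, give $\|\frac1n\sum_j\theta_je_j^l\|^p\le\beta(\gamma)^p/L$.

Let $v_l=e_j^l$ on the $j$th cell of order $n$. Then $V\le\beta(\gamma)\le\beta(\gamma)H(A)$, and Lemma~\ref{lem:scales} gives $j$ with $\|y_{j,1}-y_{j,0}\|<2\gamma$. So a maximal $2\gamma$-separated subset of $D$ has fewer than $k$ points. This proves (i).

\emph{Step 3.} Choose $q\in\N$ with $3^{-p}+(m/q)^p\le2^{-p}$. Let $y_1,\dots,y_q\in D$ have quasi-norm at most $c_0$, and let $y$ be their average. Index the cells of order $q^d$ by $\omega\in\{1,\dots,q\}^d$, and put
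\[
v_l(\omega)=\frac12\Big(\frac1d\sum_{i=1}^dy^l_{\omega_i}-\frac1q\sum_{j=1}^qy_j^l\Big)\in D_l.
\]
By \eqref{eq:HB}, $V\le d^{-1/2}H(A)$. Lemma~\ref{lem:scales} gives $\omega$ with $\|\frac1d\sum_iy_{\omega_i}-y\|<1/4$. Hence $\|y\|^p\le4^{-p}+dc_0^p=3^{-p}$. Rounding the coefficients shows that a convex combination as in (ii) differs from some such $y$ by an element of $(m/q)D$. This proves (ii).
\end{proof}

\section{A technique for sampling along trees}\label{sec:trees}

Our aim is to find, in the convex hull of a generator given by Lemma~\ref{lem:nets}, a random set that violates Lemma~\ref{lem:random}. Let $m_0$ be a large integer, and put
\[
m_{r+1}=\lceil\exp\sqrt{m_r}\,\rceil,\qquad M_0=1,\qquad M_r=m_1\cdots m_r.
\]
We write $o(1)$ for quantities that tend to $0$ as $m_0\to\infty$, uniformly in all other data. For large $m_0$ and all $r$,
\[
M_r\le m_r^2,\qquad \log(2M_{r+1})\le3\sqrt{m_r},\qquad
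\prod_{i\le r}(2m_i)^{m_i}\le m_{r+2}.
\]
Also, $\sum_{r\ge0}m_r^a\,m_{r+1}^{-1/a}=o(1)$ for each fixed $a\ge1$. We use these estimates without comment. For a finite set $Y\subset X$ put $\Delta Y=\frac12(Y-Y)$, with $\Delta\emptyset=\{0\}$.

Fix a depth $R\ge1$; no estimate will depend on it. For an integer $t\ge0$, an \emph{array of type $t$} is a family $x=(x_j)$ indexed by $\prod_{r=1}^R\Z_{m_{r+t}}$. If its entries are vectors, $\bar x$ denotes their average. The \emph{thinning} of an array $x$ of type $t+1$ is the random array of type $t$ given by
\[
x^\omega_{(i_1,\dots,i_R)}=x_{(\omega_1(i_1),\dots,\omega_R(i_R))},
\]
where the $\omega_r\colon\Z_{m_{r+t}}\to\Z_{m_{r+t+1}}$ are independent uniformly random maps.

\begin{lem}\label{lem:thin}
For every $0<\gamma<1$ there is $0<\gamma'<1$ such that the following holds once $m_0$ is large enough in terms of $\gamma$. If $S$ is a generator and $x$ is an array of type $t+1$ in $D=\co S$ with $\|\bar x\|\ge\gamma$, then $\PP(\|\overline{x^\omega}\|\ge\gamma')\ge\gamma'$.
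\end{lem}

\begin{proof}
Choose $\gamma'>0$ with $2^{1/p}\gamma'\le\eta(\gamma/4)$ and $(4\gamma')^p+(\gamma')^p\le\gamma^p-(\gamma/2)^p$. For $u\in\prod_r\Z_{m_{r+t+1}}$ let $z_u$ be the average of the thinning defined by the maps $\omega_r+u_r$. Each $z_u$ has the law of $\overline{x^\omega}$, and the average of $z_u$ over all $u$ is $\bar x$.

Fix $x^*\in D^\circ$. Let $Z_r(u)$ be the average of $x^*(x_j)$ when the coordinates $j_i$ with $i\le r$ run through the values of $\omega_i+u_i$, counted with multiplicity, and the other coordinates run through their full ranges. Thus $Z_0=x^*(\bar x)$ and $Z_R(u)=x^*(z_u)$. Given $\omega_1,\dots,\omega_{r-1}$, the variable $Z_r(u)$ is an average of $m_{r+t}$ independent $[-1,1]$-valued variables with mean $Z_{r-1}(u)$. It depends on $u$ only through $u_1,\dots,u_r$.

By Hoeffding's lemma, if each of $n$ variables is an average of $b$ independent $[-1,1]$-valued variables, the expected maximum of their absolute deviations from their means is at most $\sqrt{2\log(2n)/b}$. Therefore
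\begin{equation}\label{eq:chain}
\EE\max_u|x^*(z_u-\bar x)|\le\sum_{r=1}^R\Big(\frac{2\log(2M_{r+t+1})}{m_{r+t}}\Big)^{1/2}=o(1).
\end{equation}

Put $U=\{u:\|z_u\|<\gamma'\}$ and $B=\Delta\{z_u:u\in U\}$. Then $\|B\|\le\eta(\gamma/4)$, and $\|\EE\co B\|=o(1)$ by \eqref{eq:HB} and \eqref{eq:chain}.

Suppose that the conclusion fails. By Markov's inequality, with probability at least $1/2$ the complement of $U$ has relative size at most $2\gamma'<1$. On this event the average $z$ of $(z_u)_{u\in U}$ satisfies $z-\bar x\in4\gamma'D$. Hence $\|z-z_u\|\ge\gamma/2$ for $u\in U$, and $\|\co B\|\ge\gamma/4$. This contradicts Lemma~\ref{lem:random}.
\end{proof}

We also need a standard form of the weak regularity lemma of Frieze and Kannan \cite{FK}.

\begin{lem}\label{lem:reg}
Let $(\Omega,\mu)$ be a finite probability space of full support, $\sigma$ a random function from $\Omega$ to $[-1,1]$, and $m\in\N$. There is a partition of $\Omega$ into at most $(2m)^m$ sets such that
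\[
\EE\langle\sigma,\varphi\rangle^2\le\frac2m\|\varphi\|_2^2
\]
for every $\varphi\in L_2(\mu)$ with integral zero on each of these sets.
\end{lem}

\begin{proof}
The positive operator $\varphi\mapsto\EE(\langle\sigma,\varphi\rangle\sigma)$ has trace at most $1$. Let $(e_i)$ be an orthonormal basis of eigenfunctions, with eigenvalues $\lambda_i$. At most $m$ eigenvalues exceed $1/m$. For these, $\lambda_i|e_i|\le\EE|\langle\sigma,e_i\rangle|\le\sqrt{\lambda_i}$, so $|e_i|\le\sqrt m$. Partition $\Omega$ into at most $(2m)^m$ sets on which each of these $e_i$ oscillates by at most $m^{-1/2}$. Then $\langle e_i,\varphi\rangle^2\le\|\varphi\|_2^2/m$ for these $i$. Thus the large and the small eigenvalues each contribute at most $\|\varphi\|_2^2/m$ to $\sum_i\lambda_i\langle e_i,\varphi\rangle^2$.
\end{proof}

A \emph{chain} on $(\Omega,\mu)$ is a sequence $\cP_0,\dots,\cP_R$ of successively finer partitions, the last one into singletons. A \emph{tree sample of type $t$} along the chain is obtained as follows. The root, at level $0$, carries a member of $\cP_0$ drawn according to $\mu$. A node of level $r-1$ that carries $P$ has $m_{r+t}$ children. They carry members of $\cP_r$ drawn independently according to $\mu(\cdot\mid P)$. The leaves form an array of type $t$ in $\Omega$. There are at most $M_{r+t}$ nodes of level $r$, and each of them carries a given $P\in\cP_r$ with probability $\mu(P)$.

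A function $h\ge0$ on $\Omega$ is \emph{admissible} for the chain if
\[
\EE(h\mid\cP_0)=1,\qquad \EE(h\mid\cP_r)\le M_r\quad(1\le r\le R).
\]
When $\Omega\subset X$ we put $Th=\sum_{x\in\Omega}h(x)\mu(x)x$. If $\Omega$ lies in a generator, then $\|Th\|\le\|h\|_1$ for every real function $h$.

\begin{lem}\label{lem:stable}
Let $0<\gamma<1$ and $k\in\N$, and let $m_0$ be large enough in terms of $\gamma$ and $k$. Let $S$ be a generator such that $D=\co S$ is a union of $k$ sets of diameter at most $\eta(\gamma/4)$. Let $\mu$ be a probability with support $\Omega\subset S$, and suppose $m_R\ge|\Omega|$. Then there is a chain with $|\cP_r|\le m_{r+10}$ for all $r$, such that $\|Th-T1\|\le\gamma$ for every admissible $h$.
\end{lem}

\begin{proof}
Let $\Sigma$ be the finite set of all chains with $|\cP_r|\le m_{r+10}$ for all $r$. Suppose that each $s\in\Sigma$ has an admissible function $h^s$ with
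\begin{equation}\label{eq:bad}
\|Th^s-T1\|>\gamma.
\end{equation}
Let $h_r^s$ be the conditional expectation of $h^s$ on the $r$th partition of $s$, and put $f_r^s=h_r^s-h_{r-1}^s$. Then $h^s=1+\sum_{r=1}^Rf_r^s$ and $|f_r^s|\le M_r$.

\emph{Step 1: a probability on $\Sigma$.} Consider any probability on the pairs $(r,\sigma)$ with $1\le r\le R$ and $\sigma\in\{\pm1\}^\Omega$. For each $i$ apply Lemma~\ref{lem:reg}, with $m=m_{i+7}$, to the law of $\sigma$ given $r=i$. If that event is null, take the trivial partition. For $1\le r\le R$ let $\cP_{r-1}$ be the common refinement of the partitions obtained for $i\le r$. Then $|\cP_{r-1}|\le m_{r+9}$. Adding the partition into singletons, we obtain a chain $s\in\Sigma$ with
\[
\EE_{r,\sigma}\big(km_{r+6}\langle\sigma,f_r^s\rangle^2\big)\le\max_r\frac{2km_{r+6}M_r^2}{m_{r+7}}\le1.
\]
By von Neumann's minimax theorem, there is a probability on $\Sigma$ under which $km_{r+6}\langle\sigma,f_r^s\rangle^2$ has mean at most $1$ for every pair $(r,\sigma)$.

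One of the $k$ sets covering $D$ contains $Th^s$ with probability at least $1/k$. Condition on this event, call the resulting probability $\pi$, and replace $\Sigma$ by its support. Now $\{Th^s:s\in\Sigma\}$ has diameter at most $\eta(\gamma/4)$, and by convexity in $\sigma$,
\begin{equation}\label{eq:weak}
\int\langle\sigma,f_r^s\rangle^2\,d\pi(s)\le\frac1{m_{r+6}}\qquad(|\sigma|\le1,\ 1\le r\le R).
\end{equation}

\emph{Step 2: a chain on $\Sigma$.} For $1\le i<R$ apply Lemma~\ref{lem:reg} on $(\Sigma,\pi)$, with $m=m_{i+4}$, to the random function $s\mapsto h_i^s(x)/M_i$, where $x$ has law $\mu$. For $1\le r<R$ let $\cQ_r$ be the common refinement of the partitions obtained for $i\le r$, so that $|\cQ_r|\le m_{r+6}$. Let $\cQ_0$ be trivial, and let $\cQ_R$ consist of singletons.

Fix $\sigma\colon\Omega\to[-1,1]$, and put $\psi(s)=\langle\sigma,h^s\rangle$ and $\psi_r=\EE_\pi(\psi\mid\cQ_r)$. Let $0\le r<R$, and let $\varphi$ be a unit vector of $L_2(\pi)$ with $\EE_\pi(\varphi\mid\cQ_r)=0$. Write $h^s=h_r^s+\sum_{i>r}f_i^s$. The choice of $\cQ_r$ controls the first term, which contributes nothing if $r=0$, and \eqref{eq:weak} controls the others. We get
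\[
\Big|\int\varphi\psi\,d\pi\Big|\le M_r\Big(\frac2{m_{r+4}}\Big)^{1/2}+\sum_{i>r}m_{i+6}^{-1/2}\le\frac1{m_{r+3}}.
\]
Hence $\|\psi_{r+1}-\psi_r\|_2\le\|\psi-\psi_r\|_2\le1/m_{r+3}$.

Let $(s_j)$ be the leaves of a tree sample of type $1$ along $(\cQ_r)$. Bounding the maximum over the nodes of each level by a sum gives
\[
\EE\max_j|\psi(s_j)-\psi_0|\le\sum_{r=1}^R\frac{M_{r+1}}{m_{r+2}}=o(1).
\]
Put $B=\Delta\{Th^{s_j}\}_j\subset D$. Then $\|B\|\le\eta(\gamma/4)$. Taking $\sigma=x^*|_\Omega$ with $x^*\in D^\circ$, we deduce from \eqref{eq:HB} that $\|\EE\co B\|=o(1)$.

\emph{Step 3: the average of the sample.} Let $\bar h$ and $\bar f_r$ be the averages over $j$ of $h^{s_j}$ and $f_r^{s_j}$. Then $\EE\|\bar f_r\|_2^2$ is the average of $\EE\langle f_r^{s_j},f_r^{s_{j'}}\rangle$ over all pairs of leaves. The pairs with a common ancestor of level $r$ form a fraction at most $1/m_{r+1}$ of all pairs, and each contributes at most $M_r^2$.

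Any other pair has its last common ancestor at some level $i<r$. By conditional independence it contributes $\sum_{Q\in\cQ_i}\pi(Q)\|g_Q\|_2^2$, where $g_Q$ is the $\pi$-average of $f_r^s$ over $Q$. Applying \eqref{eq:weak} to $\sigma=g_Q/M_r$ gives
\[
\pi(Q)\|g_Q\|_2^2=\int_Q\langle g_Q,f_r^s\rangle\,d\pi(s)\le M_r\,m_{r+6}^{-1/2}.
\]
Since $|\cQ_i|\le m_{r+5}$, it follows that
\[
\EE\|T\bar h-T1\|\le\sum_{r=1}^R\EE\|\bar f_r\|_2
\le\sum_{r=1}^R\Big(\frac{M_r^2}{m_{r+1}}+\frac{m_{r+5}M_r}{\sqrt{m_{r+6}}}\Big)^{1/2}=o(1).
\]
By \eqref{eq:bad}, with probability at least $1/2$ we have $\|Th^{s_j}-T\bar h\|\ge\gamma/2$ for all $j$, and hence $\|\co B\|\ge\gamma/4$. This contradicts Lemma~\ref{lem:random}.
\end{proof}

\section{Completion of the proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
We derive a contradiction from (H). The constants are chosen in the following order. With $c_0$ from Lemma~\ref{lem:nets} and the map $\gamma\mapsto\gamma'$ from Lemma~\ref{lem:thin}, put
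\[
\gamma_0=\tfrac12\min\{c_0,(1-2^{-p})^{1/p}\},\qquad \gamma_{i+1}=\gamma_i\gamma_i'\quad(0\le i\le10).
\]
Choose $\gamma>0$ with
\[
2^{1/p}\gamma\le\eta(\gamma_{11}/4),\qquad \gamma^p\le\gamma_{11}^p-(\gamma_{11}/2)^p.
\]
Let $k$ be given by Lemma~\ref{lem:nets} for $\eta=\eta(\gamma/4)$. Take $m_0$ large in terms of all these constants. Finally, let $S$ be given by Lemma~\ref{lem:nets} with $m=m_{10}$ and $\epsilon=\gamma$.

Choose a probability $\mu$ with support $\Omega\subset S$ and $\|T1\|=1$. Take $R\ge1$ with $m_R\ge|\Omega|$, and a chain $(\cP_r)$ as in Lemma~\ref{lem:stable}.

For $P\in\cP_0$ let $z_P$ be the barycenter of $\mu(\cdot\mid P)$. In the sum $T1=\sum_P\mu(P)z_P$, the terms with $\|z_P\|\le c_0$ add up to a vector of quasi-norm at most $1/2$, by Lemma~\ref{lem:nets}(ii). If the other terms have total mass $a$, then $1\le2^{-p}+a^p$. Thus $\|z_P\|\ge2\gamma_0$ with probability at least $2\gamma_0$.

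Take a tree sample of type $11$ along the chain, with root $P$ and array of leaves $y$. Let $\nu_r$ be the average of the measures $\mu(\cdot\mid Q)$ over the nodes of level $r$, where $Q$ is the set carried by the node. The empirical distribution of $b$ independent draws from a law on $n$ points has expected $\ell_1$-distance at most $\sqrt{n/b}$ from that law. Applying this at each node, we get
\[
\EE\|\bar y-z_P\|\le\sum_{r=1}^R\EE\|\nu_r-\nu_{r-1}\|_{\ell_1(\Omega)}
\le\sum_{r=1}^R\Big(\frac{m_{r+10}}{m_{r+11}}\Big)^{1/2}=o(1).
\]
Hence $\PP(\|\bar y\|\ge\gamma_0)\ge\gamma_0$.

Now thin $y$ eleven times, independently of each other and of the tree. By Lemma~\ref{lem:thin} we obtain an array $x$ of type $0$ with $\PP(\|\bar x\|\ge\gamma_{11})\ge\gamma_{11}$. Let $Y\subset S$ be the set of its entries, and put $B=\Delta Y$. Since $\|S\|\le\gamma$ and $(\bar x-x_j)/2\in\co B$, we have
\begin{equation}\label{eq:last}
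\|B\|\le\eta(\gamma_{11}/4),\qquad \PP(\|\co B\|\ge\gamma_{11}/4)\ge\gamma_{11}.
\end{equation}

Every element of $\EE\co B$ has the form $(\EE\xi-\EE\xi')/2$, where $\xi$ and $\xi'$ are random points of $Y$, possibly defined on a larger probability space. The thinnings select $M_r$ nodes of level $r$, counted with multiplicity, independently of the tree. The sets carried by these nodes cover $Y$. Therefore $\PP(\xi\in Q)\le M_r\mu(Q)$ for all $Q\in\cP_r$, with equality when $r=0$. In other words, the density $h$ of the law of $\xi$ is admissible. As $\EE\xi=Th$, we get $\|\EE\xi-T1\|\le\gamma$. The same holds for $\xi'$, so
\[
\|\EE\co B\|\le2^{1/p}\gamma\le\eta(\gamma_{11}/4).
\]
Together with \eqref{eq:last}, this contradicts Lemma~\ref{lem:random}.
\end{proof}

We no longer assume (H). From here on, $\gamma$ is the constant of Theorem~\ref{thm:step}. We first localize the step functions and make them continuous, using tent functions as in \cite{AA}.

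\begin{lem}\label{lem:block}
Let $K\subset I$ be a compact interval and $\epsilon,\tau\in(0,1)$. There is a continuous function $u\colon I\to X$ with finite-dimensional range such that:
\begin{enumerate}
\item[(i)] $\rho(u)\le\epsilon$ and $\sup\|\Ave[u]\|^p\le3$.
\item[(ii)] $\|\Ave[u](s,t)\|\le\epsilon$ if $|s-t|\ge\tau$ or $\dist(t,K)\ge\tau$.
\item[(iii)] If $t\in K$, each of the intervals $(t,t+\tau]$ and $[t-\tau,t)$ that lies in $I$ contains a point $s$ with $\|\Ave[u](s,t)\|^p\ge\gamma^p/3$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $g$ and $N$ from Theorem~\ref{thm:step} with $\delta=\frac\tau5\min\{\epsilon,\gamma\}$. Integrating over a cell gives $\gamma/N\le\delta$, so $1/N\le\tau/5$. Let $K'$ be the union of the cells at distance at most $1/N$ from $K$. It is an interval, so the averages of $g\chi_{K'}$ are bounded by $1$.

Subdivide the cells into intervals on which $g$ is constant. On each of them let $\varphi$ be the tent function of height $2$ that vanishes at the endpoints. Put $u=\varphi g\chi_{K'}$. Then $u$ is continuous and $\rho(u)\le2\delta$. The integrals of $u$ and $g\chi_{K'}$ over $[s,t]$ differ only through at most two incomplete steps. Each of these contributes a vector of quasi-norm at most $\delta|t-s|$. This proves (i).

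If $|s-t|\ge\tau/2$, then $\|\Ave[u](s,t)\|\le2\rho(u)/\tau\le\epsilon$. If $|s-t|<\tau/2$ and $\dist(t,K)\ge\tau$, then $u$ vanishes between $s$ and $t$. This proves (ii).

For (iii), suppose $t+\tau\le1$, and let $a<b$ be the endpoints of the first cell with $a>t$. This cell lies in $K'$, and
\[
\Ave[u](a,b)=N(b-t)\Ave[u](b,t)-N(a-t)\Ave[u](a,t).
\]
The left side has quasi-norm at least $\gamma$, and the two coefficients are at most $2$ and $1$. So $s=a$ or $s=b$ works. The other side is symmetric.
\end{proof}

We now add up these functions at widely separated scales. A summation of this kind underlies the proof of Theorem~\ref{thm:AAW} in \cite{AAW}. The bound on $\rho$ is what makes our sum integrable.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (iii) implies (ii). Assume (ii). Since $F$ is continuous \cite{Popov}, the set $C_{k,m}$ of all $t\in I$ such that
\[
\|F(s)-F(t)-(s-t)f(t)\|\le|s-t|/k\quad\text{whenever }|s-t|<1/m
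\]
is closed. As $I\setminus E(f)=\bigcap_k\bigcup_mC_{k,m}$, we obtain (i).

Assume (i). If $E=\emptyset$, take $f=0$. Otherwise write $E=\bigcup_{r\ge1}G_r$ and $G_r=\bigcap_{m\ge1}U_{r,m}$, where the sets $U_{r,m}$ are open in $I$ and decrease with $m$.

For an interval $K$ let $3K$ be the concentric closed interval three times as long. An open set $U\subset I$ is covered by the maximal closed dyadic intervals $K\subset I$ with $3K\cap I\subset U$. A point $t\in U$ lies in only finitely many of the corresponding intervals $3K$. This is clear if $U=I$. Otherwise, maximality gives $6|K|\ge\dist(t,I\setminus U)$ whenever $t\in3K$.

Enumerate as $(r_n,j_n,K_n)_{n\ge1}$ all triples $(r,j,K)$ in which $K$ is such a maximal interval for $U_{r,j}$. For every $r$ we then have:
\begin{enumerate}
\item[(a)] If $t\in G_r$, then $t\in K_n$ for infinitely many $n$ with $r_n=r$.
\item[(b)] If $t\notin G_r$, then $\dist(t,K_n)\ge|K_n|$ for all but finitely many $n$ with $r_n=r$.
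\end{enumerate}

Put $\epsilon_n=2^{-n/p}$. We choose inductively $0<\tau_n<|K_n|$, and let $u_n$ be given by Lemma~\ref{lem:block} for $K_n$, $\epsilon_n$ and $\tau_n$. Since $u_n$ is continuous and has finite-dimensional range,
\[
w_n(s,t):=\Ave[u_n](s,t)-u_n(t)
\]
tends to $0$ uniformly as $|s-t|\to0$. So we can require that $\tau_{n+1}\le\tau_n/2$ and that $\|w_n(s,t)\|\le\epsilon_n$ for $|s-t|\le\tau_{n+1}$. By Lemma~\ref{lem:block}, $\|w_n\|^p\le4$ everywhere, and
\begin{equation}\label{eq:w}
\|w_n(s,t)\|^p\le2^{1-n}\quad\text{unless }\tau_{n+1}<|s-t|\le\tau_n.
\end{equation}

Define $f=\sum_nu_n/r_n$. Since $\sum_n\rho(u_n)^p<\infty$, the series converges uniformly, so $f$ is continuous. For the same reason, the Riemann sums of the partial sums converge to those of $f$, uniformly over all tagged partitions of all subintervals of $I$. Hence $f$ is Riemann-integrable and can be integrated term by term. Thus
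\[
\Ave[f](s,t)-f(t)=\sum_n\frac{w_n(s,t)}{r_n}.
\]
For each pair $(s,t)$ at most one index is exceptional in \eqref{eq:w}. So this sum is bounded, and $f\in\Cont_b(I,X)$. Moreover, \eqref{eq:w}, dominated convergence and $\|u_n(t)\|\le\epsilon_n$ give
\begin{equation}\label{eq:one}
\lim_{n\to\infty}\ \sup_{\tau_{n+1}<|s-t|\le\tau_n}
\Big\|\Ave[f](s,t)-f(t)-\frac{\Ave[u_n](s,t)}{r_n}\Big\|=0.
\end{equation}

Let $t\notin E$ and $r\in\N$. By (b) and Lemma~\ref{lem:block}(ii), $\sup_s\|\Ave[u_n](s,t)\|\le\epsilon_n$ for all but finitely many $n$ with $r_n\le r$. For $r_n>r$ we have $\|\Ave[u_n]\|/r_n\le3^{1/p}/r$. Hence $\sup_s\|\Ave[u_n](s,t)\|/r_n\to0$, and \eqref{eq:one} gives $F'(t)=f(t)$.

Let $t\in G_r$ and $t<1$. By Lemma~\ref{lem:block}(ii) and \eqref{eq:one},
\[
\Ave[f](t+\tau_n,t)\to f(t).
\]
On the other hand, by (a) and Lemma~\ref{lem:block}(iii), for infinitely many $n$ with $r_n=r$ there is $s_n\in(t,t+\tau_n]$ with $\|\Ave[u_n](s_n,t)\|^p\ge\gamma^p/3$. For large $n$, \eqref{eq:w} forces $s_n-t>\tau_{n+1}$. So \eqref{eq:one} gives, along these $n$,
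\[
\liminf\|\Ave[f](s_n,t)-f(t)\|\ge3^{-1/p}\gamma/r.
\]
Thus $F$ has no right derivative at $t$. The same argument shows that $F$ has no left derivative at any $t\in G_r$ with $t>0$.
\end{proof}

\begin{rem}
Suppose that $X^*$ separates the points of $X$, and let $f$ be the function constructed for $E=I$. For each $x^*\in X^*$ the function $x^*\circ F$ is continuously differentiable, with derivative $x^*\circ f$. A primitive of $f$ on a subinterval would therefore differ from $F$ by a constant, which is impossible. So $f$ is continuous and Riemann-integrable but has no primitive on any subinterval. A continuous function without a primitive on the whole of $I$ was found in \cite{AAPopov}.
\end{rem}

\begin{rem}
The proof of Theorem~\ref{thm:step} is indirect. It gives no estimate for $\gamma$, and no bound for the number of steps of $g$ in terms of $\delta$.
\end{rem}

\begin{thebibliography}{99}

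\bibitem{AAPopov} F. Albiac and J. L. Ansorena, \emph{On a problem posed by M. M. Popov}, Studia Math. \textbf{211} (2012), 247--258.

\bibitem{AA} F. Albiac and J. L. Ansorena, \emph{Optimal average approximations for functions mapping in quasi-Banach spaces}, arXiv:1308.6127 (2013).

\bibitem{AAW} F. Albiac, J. L. Ansorena and P. Wald, \emph{Differentiability of Lipschitz curves in $p$-Banach spaces}, arXiv:2609.26992 (2026).

\bibitem{BS} A. Brunel and L. Sucheston, \emph{On B-convex Banach spaces}, Math. Systems Theory \textbf{7} (1974), 294--299.

\bibitem{DG} S. J. Dilworth and M. Girardi, \emph{Nowhere weak differentiability of the Pettis integral}, arXiv:math/9410203 (1994).

\bibitem{FP} T. Fowler and D. Preiss, \emph{A simple proof of Zahorski's description of non-differentiability sets of Lipschitz functions}, Real Anal. Exchange \textbf{34} (2008), 127--138.

\bibitem{FK} A. Frieze and R. Kannan, \emph{Quick approximation to matrices and applications}, Combinatorica \textbf{19} (1999), 175--220.

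\bibitem{Kalton} N. J. Kalton, \emph{Convexity, type and the three space problem}, Studia Math. \textbf{69} (1981), 247--287.

\bibitem{KPR} N. J. Kalton, N. T. Peck and J. W. Roberts, \emph{An $F$-space sampler}, London Math. Soc. Lecture Note Ser. 89, Cambridge University Press, 1984.

\bibitem{Popov} M. M. Popov, \emph{On integrability in $F$-spaces}, Studia Math. \textbf{110} (1994), 205--220.

\end{thebibliography}

\end{document}
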